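\documentclass[12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thm*}{Theorem}
\newtheorem*{cor*}{Corollary}
\newtheorem*{prop*}{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\LF}{L(\mathbb{F}_{\infty})}
\newcommand{\op}{\mathrm{op}}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[Irreducible subfactors from Jones projections]{Irreducible subfactors of $L(\mathbb{F}_{\infty})$ from a two-sided sequence of Jones projections.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By adjoining semicircular elements to Jones' hyperfinite subfactor, we give a short proof of the theorem of Shlyakhtenko and Ueda that $\LF$ has an irreducible subfactor, itself isomorphic to $\LF$, of each index $\lambda>4$. Both factors arise directly as free products of the hyperfinite II$_1$ factor with $\LF$. The same argument covers the indices $\lambda\leq4$.
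\end{abstract}
\maketitle

\section{Introduction.}

Let $N\subset M$ be an inclusion of II$_1$ factors. One says that it is \emph{irreducible} when $N'\cap M=\mathbb{C}1$. Write $\mathcal{I}(M)$ for the set of finite indices of subfactors of $M$, and $\mathcal{C}(M)$ for the set of finite indices of irreducible ones.

Jones \cite{Jones} proved that both sets lie in
\[
\mathcal{I}=\{4\cos^2(\pi/n):n\geq3\}\cup[4,\infty),
\]
and realized each $\lambda\in\mathcal{I}$ by a subfactor $W^*(e_2,e_3,\dots)\subset W^*(e_1,e_2,\dots)$ of the hyperfinite II$_1$ factor $R$. For $\lambda>4$ this subfactor is reducible. (A recent preprint of Wan and Wu \cite{WW} obtains $[16,\infty)\subset\mathcal{C}(R)$ by other means.) Popa \cite{PopaMarkov} used amalgamated free products to construct irreducible non-hyperfinite subfactors of every index, and R\u{a}dulescu \cite{Rad} realized the values $\lambda\leq4$ in free group factors. Shlyakhtenko and Ueda \cite{SU} then settled the case $\lambda>4$ of the following statement, which we reprove here.

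\begin{thm*}
For each $\lambda\in\mathcal{I}$, and in particular for each $\lambda>4$, there is an irreducible inclusion $N\subset M$ of index $\lambda$ with $N\cong M\cong\LF$.
\end{thm*}

\begin{cor*}
Both $\mathcal{C}(\LF)$ and $\mathcal{I}(\LF)$ are equal to $\mathcal{I}$.
\end{cor*}

The proof in \cite{SU} starts from a minimal action of $SU_q(2)$, identifies the fixed-point algebra as a free Araki--Woods factor of type III$_{q^2}$, and passes to centralizers. R\u{a}dulescu \cite{RadStates} gave a second proof, also based on quantum groups and duality for crossed products. Popa and Shlyakhtenko \cite{PS} realized every $\lambda$-lattice in $\LF$, using free products amalgamated over infinite type I algebras. Hartglass \cite{Hart} recovered their theorem from the planar algebra construction of Guionnet, Jones and Shlyakhtenko \cite{GJS1,GJS2}, by writing the factors as inductive limits of corners of graph algebras; see \cite{GY} for a version for tensor categories. In these arguments, recognizing the factors as $\LF$ is a substantial separate step.

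We arrange for both factors to be of the form $R*\LF$ from the outset. No quantum groups, modular theory, reconstruction theorems or compression formulas are needed. Besides elementary index theory, we use three things: Jones' theorem on the projections $e_i$; the basic properties of Shlyakhtenko's semicircular systems \cite{Sh}; and Dykema's isomorphism $R*L(\mathbb{Z})\cong L(\mathbb{F}_2)$ \cite{Dyk}, which gives
\begin{equation}\label{eq:dykema}
R*\LF\cong\LF.
\end{equation}
We do not use the isomorphism of all free group factors announced in \cite{OAI}, which would carry the theorem over to $L(\mathbb{F}_n)$ for $2\leq n<\infty$.

The strategy is to index the Jones projections by $\mathbb{Z}$, and to let $H$ be the $L^2$-space of the algebra they generate. The reflection $e_i\mapsto e_{-i}$ makes $H$ a coarse bimodule over $A=W^*(e_1,e_2,\dots)$, and $K=e_0H$ is a coarse bimodule over $B=W^*(e_2,e_3,\dots)$. Up to multiplicity, $M$ is generated by $A$ and the semicircular elements attached to $H$, and $N$ by $B$ and those attached to $K$. In Section~\ref{sec:semi} we show that such an enlargement preserves the index, and that the relative commutant consists of elements of $A$ commuting with $K$. In Section~\ref{sec:jones} we deduce from the relation $e_1e_0e_1=\lambda^{-1}e_1$ that these elements are scalars. The Appendix, which is not needed for the theorem, computes the higher relative commutants.

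The idea of removing the relative commutant of Jones' subfactor by a free construction is Popa's \cite{PopaMarkov}, and operator-valued semicircular elements are used in \cite{SU,GJS2,GY}. The algebra of the two-sided sequence was studied by Choda \cite{Choda}. Viewing $e_0$ as a Jones projection for an inclusion and for its opposite at once is the idea behind Popa's symmetric enveloping algebra \cite{PopaSym}. Our index computation is the usual one for a nondegenerate commuting square \cite{PopaAmen}. What appears to be new is the use of the pair $e_0H\subset H$ as the input of the semicircular construction, together with the resulting proof of irreducibility.

\section{Semicircular systems over a subfactor.}\label{sec:semi}

This section describes a general way of enlarging a subfactor $B\subset A$ to an inclusion of $B*\LF$ in $A*\LF$. Hilbert spaces and preduals are separable, and scalar inner products are linear in the first variable. We write $\tau$ for normalized traces and $E_B$ for the trace-preserving conditional expectation onto $B$.

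We first recall the construction of \cite{Sh}, in the tracial form given in \cite[\S3]{KV}. Let $A$ be a II$_1$ factor. Let $H$ be a Hilbert $A$-bimodule with an antiunitary involution $J$ such that $J(a\xi b)=b^*(J\xi)a^*$. A vector $\xi$ is \emph{$A$-bounded} if $\|a\xi\|,\|\xi a\|\leq c\|a\|_2$ for some $c$ and all $a\in A$. Such vectors are dense, and they have an $A$-valued inner product determined by
\[
\tau(\langle\xi,\eta\rangle_A\,a)=\langle\eta a,\xi\rangle,\qquad a\in A.
\]
Consider the Fock space
\[
\mathcal{F}_A(H)=L^2(A)\oplus\bigoplus_{n\geq1}H^{\otimes_An},\qquad\Omega=1\in L^2(A).
\]
Each $A$-bounded $\xi$ defines a bounded operator $L(\xi)\zeta=\xi\otimes_A\zeta$ on it. The adjoint vanishes on $L^2(A)$ and satisfies $L(\xi)^*L(\eta)=\langle\xi,\eta\rangle_A$. With $A$ acting on the left, put
\[
X(\xi)=L(\xi)+L(J\xi)^*,\qquad
\Phi(A,H)=W^*(A,\,X(\xi):\xi\text{ is $A$-bounded}).
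\]
We need two standard facts from \cite{Sh}; see also \cite[3.2--3.4]{KV}.
\begin{enumerate}
\item[(S1)] The vector $\Omega$ is cyclic for $\Phi(A,H)$ and defines a faithful trace on it. This identifies $L^2(\Phi(A,H))$ with $\mathcal{F}_A(H)$ as an $A$-bimodule.
\item[(S2)] If $H$ is an infinite direct sum of copies of $L^2(A)\otimes L^2(A)$, with $J(a\otimes b)=b^*\otimes a^*$ on each copy, then $\Phi(A,H)\cong A*\LF$.
\end{enumerate}

Any $A$-bimodule $H$ gives rise to one with an involution, namely
\[
\wt H=(H\oplus\overline{H})^{\oplus\infty},
\]
where $a\bar\xi b=\overline{b^*\xi a^*}$ and $J(\xi,\bar\eta)=(\eta,\bar\xi)$ on each summand. We call $H$ \emph{coarse} if its two actions extend to a normal representation of $A\,\bar\otimes\,A^{\op}$.

\begin{lem}\label{lem:coarse}
Let $H$ be a nonzero coarse bimodule over a II$_1$ factor $A$, and let $M=\Phi(A,\wt H)$. Then $M\cong A*\LF$, and $D'\cap M\subset A$ for every II$_1$ subfactor $D\subset A$.
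\end{lem}

\begin{proof}
Since $A\,\bar\otimes\,A^{\op}$ is a II$_1$ factor, its modules are classified by their dimension. Hence $H^{\oplus\infty}$ is an infinite direct sum of copies of $L^2(A)\otimes L^2(A)$. Let $\zeta_j$ be the vector $1\otimes1$ of the $j$-th copy, and list the vectors
\[
\tfrac{1}{\sqrt2}(\zeta_j+J\zeta_j),\qquad\tfrac{\sqrt{-1}}{\sqrt2}(\zeta_j-J\zeta_j)
\]
as $\xi_1,\xi_2,\dots$. They are fixed by $J$, generate $\wt H$ as a bimodule, and satisfy $\langle a\xi_kb,\xi_l\rangle=\delta_{kl}\tau(a)\tau(b)$. So (S2) applies.

The tensor powers of $\wt H$, and hence $L^2(M)\ominus L^2(A)$, are also direct sums of copies of $L^2(A)\otimes L^2(A)$. A $D$-central vector in such a copy is a Hilbert--Schmidt operator on $L^2(A)$ commuting with $D$. It vanishes, because $D$ has no nonzero finite-dimensional representation. Thus $x-E_A(x)=0$ for all $x\in D'\cap M$.
\end{proof}

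\begin{thm}\label{thm:general}
Let $B\subset A$ be a finite index inclusion of II$_1$ factors, $H$ a nonzero coarse $A$-bimodule, and $K\subset H$ a closed $B$-subbimodule. Assume that
\begin{enumerate}
\item[(i)] $\langle a\xi,\eta\rangle=\langle E_B(a)\xi,\eta\rangle$ and $\langle\xi a,\eta\rangle=\langle\xi E_B(a),\eta\rangle$ for all $a\in A$ and $\xi,\eta\in K$;
\item[(ii)] each of $AK$ and $KA$ spans a dense subspace of $H$.
\end{enumerate}
Then $M=\Phi(A,\wt H)$ has a subfactor $N\supset B$ such that
\begin{enumerate}
\item[(a)] $M\cong A*\LF$ and $N\cong B*\LF$;
\item[(b)] $E_N|_A=E_B$ and $[M:N]=[A:B]$;
\item[(c)] every $x\in N'\cap M$ lies in $A$ and satisfies $x\xi=\xi x$ for all $\xi\in K$.
\end{enumerate}
\end{thm}

\begin{proof}
Passing to conjugate bimodules exchanges left and right, so (i) and (ii) also hold for the $J$-invariant subspace $\wt K\subset\wt H$. Let $K_0$ be the space of $B$-bounded vectors of $\wt K$. For $\xi\in K_0$ and $a\in A$, condition (i) gives
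\[
\|\xi a\|=\|\xi E_B(aa^*)^{1/2}\|\leq c\|a\|_2,
\]
and similarly for $a\xi$. Thus the vectors of $K_0$ are $A$-bounded, and by (i) again,
\begin{equation}\label{eq:inner}
\langle\xi,\eta\rangle_A=\langle\xi,\eta\rangle_B,\qquad\xi,\eta\in K_0.
\end{equation}
We set
\[
N=W^*(B,\,X(\xi):\xi\in K_0)\subset M.
\]

(a) By \eqref{eq:inner}, the inclusion $L^2(B)\subset L^2(A)$ and the maps
\[
\xi_1\otimes_B\dots\otimes_B\xi_n\mapsto\xi_1\otimes_A\dots\otimes_A\xi_n,\qquad\xi_j\in K_0,
\]
identify $\mathcal{F}_B(\wt K)$ isometrically with a subspace of $\mathcal{F}_A(\wt H)$. This subspace is invariant under $B$ and under $L(\xi)$, $L(\xi)^*$ for $\xi\in K_0$, and these act on it as the corresponding operators of the construction over $B$. Restriction is therefore a normal homomorphism of $N$ onto $\Phi(B,\wt K)$. It is injective because $\Omega$ is separating for $M$. Hence
\[
N\cong\Phi(B,\wt K),\qquad L^2(N)=\overline{N\Omega}=\mathcal{F}_B(\wt K).
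\]
The $B$-bimodule $K$ is nonzero by (ii), and coarse because $H$ is. So Lemma~\ref{lem:coarse} applies to both $M$ and $N$. It proves (a), and shows that their centers lie in $A$ and $B$ respectively, so that they are factors.

(b) For $a\in A$, the vector $a-E_B(a)\in L^2(A)\ominus L^2(B)$ is orthogonal to $\mathcal{F}_B(\wt K)$. Thus $E_N(a)=E_B(a)$.

Next, let $V$ be the closed span of $L^2(N)A$ in $L^2(M)$. It contains $L^2(A)$. It is invariant under $L(\xi)$ for $\xi\in K_0$, since $L(\xi)$ preserves $L^2(N)$ and commutes with the right action of $A$. If $V$ contains $\wt H^{\otimes_An}$, it therefore contains the vectors
\[
L(\xi)a\zeta=\xi a\otimes_A\zeta,\qquad\xi\in K_0,\ a\in A,\ \zeta\in\wt H^{\otimes_An},
\]
which are total in $\wt H^{\otimes_A(n+1)}$ by (ii). By induction, $V=L^2(M)$.

Now take a Pimsner--Popa basis \cite[Proposition 1.3]{PP}: finitely many elements $m_j\in A$ and projections $p_j\in B$ with
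\[
A=\sum_jBm_j,\qquad E_B(m_im_j^*)=\delta_{ij}p_j,\qquad\sum_j\tau(p_j)=[A:B].
\]
We have shown that $E_N(m_im_j^*)=\delta_{ij}p_j$ and that $\sum_jNm_j$ is dense in $L^2(M)$. Hence $L^2(M)\cong\bigoplus_jL^2(N)p_j$ as a left $N$-module, and $[M:N]=\sum_j\tau(p_j)=[A:B]$.

(c) If $x\in N'\cap M$, then $x$ commutes with $B$, so $x\in A$ by Lemma~\ref{lem:coarse}. For $\xi\in K_0$ we get
\[
x\xi=xX(\xi)\Omega=X(\xi)x\Omega=\xi x.
\]
By density the same holds on $\wt K$, and in particular on $K$.
\end{proof}

\section{The two-sided sequence of Jones projections.}\label{sec:jones}

We now produce a pair $K\subset H$ as in Theorem~\ref{thm:general} for which only scalars commute with $K$.

Fix $\lambda\in\mathcal{I}$ with $\lambda>1$, and put $t=\lambda^{-1}$. By \cite{Jones} there is a subfactor of index $\lambda$. The Jones projections $e_i$, $i\in\mathbb{Z}$, of its tower and of a tunnel generate a von Neumann algebra $S$ with a faithful normal tracial state $\tau$ (cf.\ \cite{Choda}). They satisfy
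\begin{gather}
e_ie_{i\pm1}e_i=te_i,\qquad e_ie_j=e_je_i\quad\text{if }|i-j|\geq2,\label{eq:TL}\\
\tau(we_n)=t\,\tau(w)\quad\text{if $w$ is a word in $1$ and the $e_i$ with $i<n$}.\label{eq:markov}
\end{gather}
Jones' theorem \cite[Theorem 4.1.1]{Jones} states that, under these relations, each
\[
A_k=W^*(1,\,e_i:i\geq k)
\]
is isomorphic to $R$, and $[A_k:A_{k+1}]=\lambda$. We take $A=A_1$ and $B=A_2$.

Let $T_{m,n}$ be the algebra generated by $1,e_m,\dots,e_n$, with $T_{m,n}=\mathbb{C}1$ if $n<m$. For $n\geq m$ one has the usual reduction of words
\begin{equation}\label{eq:span}
T_{m,n}=T_{m,n-1}+\operatorname{span}\,T_{m,n-1}\,e_n\,T_{m,n-1}.
\end{equation}
This is clear for $n=m$. If it holds for $n-1$, then \eqref{eq:TL} gives $e_nT_{m,n-1}e_n\subset T_{m,n-2}e_n$, so the right side of \eqref{eq:span} is an algebra, and it contains the generators.

The facts in the next lemma are familiar, but we include their proofs.

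\begin{lem}\label{lem:TL}
With the notation above:
\begin{enumerate}
\item[(a)] $\tau(xy)=\tau(x)\tau(y)$ for $x\in W^*(1,\,e_i:i<k)$ and $y\in A_k$;
\item[(b)] $S$ has a trace-preserving $*$-anti-automorphism $x\mapsto x^\circ$ with $e_i^\circ=e_{-i}$;
\item[(c)] $e_0ae_0=E_B(a)e_0$ for $a\in A$;
\item[(d)] the projections $ue_0u^*$, with $u\in A$ unitary, have supremum $1$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) We may assume that $x$ is a word and $y\in T_{k,n}$. We use induction on $n$, the case $n<k$ being trivial. By \eqref{eq:span} it suffices to treat $y=ue_nv$ with $u,v\in T_{k,n-1}$. Then \eqref{eq:markov} and the inductive hypothesis give
\[
\tau(xue_nv)=t\,\tau(xuv)=t\,\tau(x)\tau(uv)=\tau(x)\tau(ue_nv).
\]

(b) The relations \eqref{eq:TL} and \eqref{eq:markov} determine the trace of every word, through \eqref{eq:span} and the rule $\tau(ue_nv)=t\,\tau(uv)$ for $u,v\in T_{m,n-1}$. The sequence $(e_{-i})_i$ in $S^{\op}$ satisfies \eqref{eq:TL}, and by (a) it satisfies \eqref{eq:markov}. It thus has the same joint moments as $(e_i)_i$ in $S$, so $e_i\mapsto e_{-i}$ extends to a trace-preserving isomorphism $S\to S^{\op}$.

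(c) By the reflection of \eqref{eq:span}, $B$ and the elements $ue_1v$ with $u,v\in B$ span an ultraweakly dense subspace of $A$. Since $e_0$ commutes with $B$, the formula holds on $B$, and $e_0ue_1ve_0=t\,uv\,e_0$. Finally $E_B(ue_1v)=t\,uv$, because (a) gives $E_B(e_1)=t$.

(d) The supremum lies in $A_0$, commutes with $A$ and dominates $e_0$. It is therefore a nonzero central projection of the factor $A_0$.
\end{proof}

Irreducibility will come from the following observation.

\begin{lem}\label{lem:scalar}
If $x\in A$ and $xe_0=x^\circ e_0$, then $x$ is a scalar.
\end{lem}

\begin{proof}
The element $y=x^\circ$ lies in $W^*(1,\,e_i:i<0)$, so it commutes with $e_1$. Hence
\[
t\,ye_1=ye_1e_0e_1=e_1ye_0e_1=e_1xe_0e_1\in A_0.
\]
Since both $e_1$ and $ye_1$ lie in $A_0$, Lemma~\ref{lem:TL}(a) with $k=0$ gives
\[
t\,\tau(y^*y)=\tau(y^*ye_1)=\tau(y^*)\tau(ye_1)=t\,|\tau(y)|^2.
\]
Thus $\|y-\tau(y)1\|_2=0$.
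\end{proof}

The theorem of the Introduction now follows.

\begin{thm}\label{thm:main}
For each $\lambda\in\mathcal{I}$ there are II$_1$ factors $N\subset M$ with $N\cong M\cong\LF$, $[M:N]=\lambda$ and $N'\cap M=\mathbb{C}1$.
\end{thm}

\begin{proof}
The case $\lambda=1$ is trivial. For $\lambda>1$, make $H=L^2(S,\tau)$ an $A$-bimodule by
\[
a\cdot\xi\cdot b=a\,b^\circ\xi,\qquad a,b\in A.
\]
Note that both actions are by \emph{left} multiplication in $S$. The algebras $A$ and $A^\circ$ commute by \eqref{eq:TL}, and $\tau(ab^\circ)=\tau(a)\tau(b)$ by Lemma~\ref{lem:TL}(a),(b). So $a\otimes b^{\op}\mapsto ab^\circ$ extends to a normal embedding of $A\,\bar\otimes\,A^{\op}$ in $S$, and $H$ is coarse.

Let $K=e_0H$. This is a $B$-subbimodule, because $e_0$ commutes with $B$ and $B^\circ$. The parts of conditions (i) and (ii) of Theorem~\ref{thm:general} that concern the left action are Lemma~\ref{lem:TL}(c) and (d). The parts that concern the right action follow on applying $x\mapsto x^\circ$, which fixes $e_0$.

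Theorem~\ref{thm:general} now provides an inclusion $N\subset M$ of index $[A:B]=\lambda$. Both factors are isomorphic to $R*\LF$, hence to $\LF$ by \eqref{eq:dykema}. If $x\in N'\cap M$, then $x\in A$ and $x\cdot\xi=\xi\cdot x$ for the vector $\xi=e_0\in K$. This says that $xe_0=x^\circ e_0$, so $x$ is a scalar by Lemma~\ref{lem:scalar}.
\end{proof}

\begin{rem}
The value $\lambda=\infty$ occurs as well. Lemma~\ref{lem:coarse} with $D=A=\LF$ gives an irreducible inclusion $\LF\subset\LF*\LF\cong\LF$. Its index is infinite, since $L^2(A)\otimes L^2(A)$ has infinite dimension over $A$.
\end{rem}

\section*{Appendix.}

The subfactors used for the main theorem of \cite{SU} have principal graph $A_\infty$. We check here that the same is true of ours when $\lambda\geq4$, by showing that the higher relative commutants are the Temperley--Lieb algebras. Let $N\subset M$ be as in the proof of Theorem~\ref{thm:main}, with $\lambda>1$, and set
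\[
N_0=M,\qquad N_1=N,\qquad N_{k+1}=N_k\cap\{e_k\}'\quad(k\geq1).
\]

\begin{prop*}
The algebras $N_k$ form a tunnel for $N\subset M$, and $N_k'\cap M=T_{1,k-1}$ for all $k\geq1$.
\end{prop*}

\begin{proof}
Note that $A_{k+1}\subset N_k$. We use the following fact \cite[Corollary 1.8]{PP}: if $Q\subset P$ are II$_1$ factors of index $\lambda$ and $e\in P$ is a projection with $E_Q(e)=t$, then $Q\cap\{e\}'\subset Q\subset P$ is a basic construction of II$_1$ factors with Jones projection $e$. It applies to $e_1$, since $E_N(e_1)=E_B(e_1)=t$. Once it applies to $e_k$ and $N_k\subset N_{k-1}$, the relation $e_ke_{k+1}e_k=te_k$ gives $E_{N_{k+1}}(e_{k+1})=t$. So $(N_k)$ is a tunnel. In particular, each inclusion $N_n\subset N_{n-1}$ is irreducible, as $N\subset M$ is.

The finite-dimensional algebra $T_{1,k-1}$ is contained in $N_k'\cap M$. Let $x\in N_k'\cap M$ be orthogonal to it; we show that $x=0$. Since $x$ commutes with $A_{k+1}$, Lemma~\ref{lem:coarse} gives $x\in A$. Suppose that $x\perp T_{1,n-1}$ for some $n\geq k$, and let $u,v\in T_{1,n-1}$. Then $vxu$ commutes with $N_n$, so $E_{N_{n-1}}(vxu)$ is the scalar $\tau(xuv)=0$. As $e_n\in N_{n-1}$, we get $\tau(xue_nv)=0$, and hence $x\perp T_{1,n}$ by \eqref{eq:span}. By induction $x\perp A$, so $x=0$.
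\end{proof}

\end{document}
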